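\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{\textbf{A Short Proof of the One-Sixth Bound on Waste in Random Assignment}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Indivisible objects are allocated by lottery to agents who may prefer to stay unassigned. Basteck and Ehlers (2026) proved that, with at least four agents and three objects, a strategy-proof mechanism must at some profile leave an agent and an object she accepts each unassigned with probability at least $\frac16$, provided it satisfies either (i) equal treatment of almost equals and ex-post weak non-wastefulness or (ii) equal treatment of equals and ex-post efficiency. This note gives a short, direct proof covering both cases. It tracks the probabilities of being unassigned and uses one symmetric profile in place of the longest part of the original argument. Their bound of $\frac14$ for object-wastefulness follows from the same two lemmas.
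\end{abstract}

\section{Introduction}

Lotteries allow school seats or housing units to be allocated fairly without money. When participants have outside options, however, a lottery can be wasteful although none of its outcomes is: an object stays idle in some draws, while an agent who wants it goes empty-handed in others.

Bogomolnaia and Moulin (2001) showed that strategy-proofness and equal treatment of equals conflict with ordinal efficiency. Erdil (2014) showed that random serial dictatorship (RSD) is wasteful ex ante, and Martini (2016) extended this to every strategy-proof mechanism that treats equals equally. Basteck and Ehlers (2026), henceforth BE, quantified the loss. Their main theorem gives a lower bound of $\frac16$ in two classes of mechanisms, and they show that RSD meets it when there are four agents or three objects.

The proof in BE, the only one I know of, argues by contradiction through three lemmas and about sixty tables of assignment probabilities. More than half of the tables serve only the ex-post efficient class. One cannot bypass this work by identifying the mechanism with RSD. Even with four agents and three objects that everyone accepts, other mechanisms are strategy-proof, ex-post efficient and treat equals equally (Cs\'aji and Pej\'o, 2026).

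The proof given here is simpler in three ways. First, it mostly follows one number per agent, her probability of being unassigned. This number does not change when she reorders her acceptable objects, and the four agents' numbers obey an adding-up identity. Second, the two classes are distinguished only inside one lemma, which says when an agent gets none of an object. Third, the hard inequality comes from a profile at which two agents are mirror images of each other. The sum of their probabilities of being unassigned is easy to find, and it suffices that one of the two is at most half of that sum. This step replaces, in particular, BE's entire separate argument for the ex-post efficient class.

Several ingredients come from BE. Up to the names of the objects, their proof visits the profile at which waste is exhibited below and the profile that ends Claim 2. Claim 3 reuses three profiles from their Claim 2, and the closing calculation follows their opening one. Lemma \ref{rules}(c) is their Lemma 4(a), and Lemma \ref{zero} turns the truncation arguments of their Lemma 4 into a general criterion. Lemma \ref{rules}(a) is standard and goes back to Gibbard (1977). Adding-up identities are also used, for another purpose, by Cs\'aji and Pej\'o (2026). Everything needed is proved here.

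Section \ref{model} fixes the notation. Section \ref{ao} states the main theorem and outlines the argument, Section \ref{ow} states the companion bound, and Section \ref{concl} closes with what the proof uses. The proofs are in the Appendix.

\section{Model}\label{model}

There are finite sets $N$ of agents and $O$ of objects. A preference $R_i$ of agent $i$ is a linear order on $O\cup\{i\}$, where $i$ is her outside option. She \emph{accepts} the objects ranked above $i$, and $A(R_i)$ is the set of these objects. All profiles $R=(R_i)_{i\in N}$ are admissible.

An assignment gives each agent an object or her outside option, and no object to two agents. It is \emph{efficient} if no other assignment is at least as good for everyone and better for someone. It is \emph{weakly non-wasteful} if agents receive only objects they accept and no unassigned agent accepts an unassigned object. Efficient assignments are weakly non-wasteful.

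A mechanism $f$ selects a lottery $f(R)$ over assignments for each profile $R$. Write $f_{ix}(R)$ for the probability that agent $i$ receives object $x$, and $f_{ii}(R)$ and $f_{xx}(R)$ for the probabilities that $i$ and $x$, respectively, are unassigned. The mechanism satisfies
\begin{itemize}
\item \textsl{ex-post efficiency} (XEFF) if every assignment in the support of each $f(R)$ is efficient under $R$;
\item \textsl{ex-post weak non-wastefulness} (XWNW) if every such assignment is weakly non-wasteful under $R$;
\item \textsl{strategy-proofness} (SP) if, for all $R$, $i$ and $x\in O\cup\{i\}$, no misreport by $i$ raises her probability of an outcome that $R_i$ ranks weakly above $x$;
\item \textsl{equal treatment of equals} (ETE) if agents with the same preference receive each object with the same probability.
\end{itemize}
RSD orders the agents uniformly at random and lets each in turn take her best remaining acceptable object, if there is one.

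\section{Agent-object-wastefulness}\label{ao}

The definitions in this section and the next are those of BE.\medskip

\noindent\textbf{$q$-agent-object-wastefulness:} At some profile $R$, some agent $i$ and some object $x\in A(R_i)$ have $f_{ii}(R)\geq q$ and $f_{xx}(R)\geq q$.\medskip

For an example with four agents and three objects, describe each preference by its \emph{list} of acceptable objects, best first, and let $H=(bc,acb,ab,ab)$. Then
\[
\begin{array}{cccc}
24\cdot RSD(H) & a & b & c\\ \hline
bc & 0 & 14 & 6\\
acb & 8 & 0 & 14\\
ab & 8 & 5 & 0\\
ab & 8 & 5 & 0
\end{array}
\]
so agent 1 and object $c$ are each unassigned with probability $\frac{4}{24}=\frac16$. One of the two classes in which this much waste is unavoidable uses a slightly stronger fairness requirement.

\begin{definition}
A mechanism satisfies \emph{equal treatment of almost equals (ETAE)} if $f_{ix}(R)=f_{jx}(R)$ whenever $R_i$ and $R_j$ order $O$ in the same way, $A(R_i)$ and $A(R_j)$ differ by at most one object, and $x\in A(R_i)\cap A(R_j)$.
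\end{definition}

\begin{theorem}[BE, Theorem 1]\label{main}
Suppose that $|N|\geq4$, $|O|\geq3$, and the mechanism $f$ satisfies
\begin{itemize}
\item[(i)] ETAE, SP and XWNW, or
\item[(ii)] ETE, SP and XEFF.
\end{itemize}
Then $f$ is $\frac16$-agent-object-wasteful.
\end{theorem}

The proof, in Appendix \ref{appA}, starts from $M=(ac,acb,abc,ab)$. This profile is unchanged if $b$ and $c$ are exchanged and the order of the agents is reversed. At $M$, the probabilities that agents 1 and 4 are unassigned add up to $\frac{14}{24}$, so the labels can be chosen to make agent 1's at most $\frac7{24}$. Three changes of report carry this inequality to $H$, where it becomes $f_{11}(H)\geq\frac16$. A short calculation then gives $f_{cc}(H)\geq f_{11}(H)$.

\section{Object-wastefulness}\label{ow}

The second measure pools all the agents who accept a given object.\medskip

\noindent\textbf{$q$-object-wastefulness:} At some profile $R$, some object $x$ has $f_{xx}(R)\geq q$ and $\sum_{i:\,x\in A(R_i)}f_{ii}(R)\geq q$.

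\begin{theorem}[BE, Theorem 2]\label{second}
Under the hypotheses of Theorem \ref{main}, $f$ is $\frac14$-object-wasteful.
\end{theorem}

BE's proof of this result is already short. Appendix \ref{appB} keeps their profiles and checks that the two lemmas of this note suffice.

\section{Conclusion}\label{concl}

Beyond ETE, SP and XWNW, the proof of Theorem \ref{main} uses only that five specified probabilities, and their mirror images, are zero. Some additional input is necessary, since BE show that random deferred acceptance satisfies those three axioms and stays below $\frac16$ with four agents and three objects. The proof also locates the waste. It occurs for agent 1 and object $c$ at $(bc,acb,ab,ab)$, or for agent 4 and object $b$ at $(ac,ac,abc,cb)$.

\appendix
\bigskip
\begin{center}\textbf{APPENDIX.}\end{center}

Let $f$ satisfy (i) or (ii). In both cases it satisfies ETE, SP and XWNW.

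Choose agents $1,2,3,4$ and objects $a,b,c$. Give all other agents fixed preferences that accept nothing. Let the four chosen agents rank all other objects in one common order, below $a$, $b$, $c$ and the outside option. By XWNW the other agents and objects are never assigned, and the axioms pass to the restricted mechanism. We may therefore take $N=\{1,2,3,4\}$ and $O=\{a,b,c\}$.

A list of two or three objects now determines the preference. To \emph{delete} the last object of a list is to move the outside option up one place, leaving the order of the objects intact. To \emph{append} an object is the reverse. Shares are measured in units of $\frac1{24}$:
\[
p_{ix}=24f_{ix},\qquad u_i=24f_{ii},\qquad w_x=24f_{xx},\qquad u=(u_1,u_2,u_3,u_4).
\]

\section{Proof of Theorem \ref{main}}\label{appA}

The first lemma collects the rules of calculation.

\begin{lemma}\label{rules}
\begin{itemize}
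\item[(a)] Suppose only agent $i$ changes her report. If the old and new lists agree up to and including $x$, then $p_{ix}$ is unchanged. Reordering her list leaves $u_i$ unchanged. Deleting its last object $x$ raises $u_i$ by her former share of $x$.
\item[(b)] At every profile, $u_1+u_2+u_3+u_4=24+w_a+w_b+w_c\geq 24$. If at least three agents accept $x$, then $w_x=0$.
\item[(c)] If all four lists begin with $x$, then $p_{ix}=6$ for every $i$.
\end{itemize}
\end{lemma}

\noindent\textbf{Proof.} (a) If a set of objects forms an initial segment of both lists, then SP, applied in both directions, shows that $i$'s total share of that set is unchanged. All three statements follow.

(b) In each assignment, the unassigned agents outnumber the unassigned objects by one. If three agents accept $x$ and $x$ is unassigned, then one of the three is unassigned too, contrary to XWNW.

(c) Fix a preference $L$ whose list begins with $x$, and induct on the number of agents not reporting $L$. Each such agent could switch to $L$, so she has 6 of $x$ by (a) and the induction hypothesis. By (b) and ETE, the agents reporting $L$, if any, divide the rest equally and also have 6 each.\hfill$\square$\medskip

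The second lemma is the only place where (i) and (ii) are treated separately.

\begin{lemma}\label{zero}
At profile $R$, let agent $i$ accept $x$, let $S$ be the set of objects she prefers to $x$, and let $K$ be the set of other agents who accept $x$. Suppose that $|K|\geq2$, that the lists of the agents in $K$ agree up to and including $x$, and that
\begin{itemize}
\item[$(*)$] no assignment gives every object of $S$ to an agent other than $i$ who accepts it and prefers it to $x$.
\end{itemize}
Then $p_{ix}(R)=0$.
\end{lemma}

\noindent\textbf{Proof.} Assume XEFF. If $i$ receives $x$ in an efficient assignment, then each $y\in S$ is held by another agent, as otherwise $i$ could take it. The holder accepts $y$, and prefers it to $x$, as otherwise she and $i$ would gain by trading. This contradicts $(*)$.

Now assume ETAE. Suppose the list of $j\in K$ continues past $x$, and let $R'$ arise when $j$ deletes her last object. We show that no member of $K$ sees her share of $x$ change. For $j$ this is Lemma \ref{rules}(a). For $k\in K\setminus\{j\}$, replacing $k$'s preference by $R_j$ affects neither $p_{kx}(R)$ nor $p_{kx}(R')$, so we may assume $R_k=R_j$. Then ETE, Lemma \ref{rules}(a) and ETAE give, in turn,
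\[
p_{kx}(R)=p_{jx}(R)=p_{jx}(R')=p_{kx}(R').
\]
Repeated deletions lead to a profile $R^*$ at which every list in $K$ ends with $x$, and each member of $K$ has the same share of $x$ as at $R$.

If $i$ shortened her list to $S$ at $R^*$, she would never be unassigned. Otherwise, by XWNW, some assignment would give all of $S$ to other agents who accept these objects at $R^*$ and hence prefer them to $x$, contrary to $(*)$. By Lemma \ref{rules}(a), $i$ thus receives an object of $S$ with certainty at $R^*$. Since $w_x(R^*)=0$ by Lemma \ref{rules}(b), the members of $K$ hold all of $x$ at $R^*$, and therefore also at $R$.\hfill$\square$\medskip

Five instances of Lemma \ref{zero} are needed.
\[
\begin{array}{cllcl}
 & \text{profile} & \text{result} & K & \text{reason for }(*)\\ \hline
\text{(Z1)} & (acb,abc,abc,ab) & p_{1b}=0 & 2,3,4 & \text{no one else prefers $c$ to $b$}\\
\text{(Z2)} & (bc,bc,bc,ab) & p_{4b}=0 & 1,2,3 & \text{no one else prefers $a$ to $b$}\\
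\text{(Z3)} & (bc,bca,ab,ab) & p_{2a}=0 & 3,4 & \text{1 would need both $b$ and $c$}\\
\text{(Z4)} & (ab,acb,ab,ab) & p_{2b}=0 & 1,3,4 & \text{no one else prefers $c$ to $b$}\\
\text{(Z5)} & (ba,acb,ab,ab) & p_{1a}=0 & 2,3,4 & \text{no one else prefers $b$ to $a$}
\end{array}
\]

\noindent\textbf{Proof of Theorem \ref{main}.} We use Lemma \ref{rules}(a) whenever one agent changes her list, and ETE whenever two lists coincide. Recall that
\[
M=(ac,acb,abc,ab),\qquad H=(bc,acb,ab,ab).
\]

\noindent\textit{Claim 1: $u_1(M)+u_4(M)=14$.}\smallskip

At every profile in the proof of this claim, all lists begin with $a$ and each object is accepted by at least three agents. By Lemma \ref{rules}, everyone has 6 of $a$, all objects are fully assigned, and the $u_i$ add up to 24.

At $(abc,abc,abc,abc)$ all shares equal 6. When agent 4 deletes $c$, we get $u_4=12$, so
\[
u(abc,abc,abc,ab)=(4,4,4,12).
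\]
Let agent 1 reorder to $acb$ and then delete $b$. By (Z1) she still has $u_1=4$ at the resulting profile $(ac,abc,abc,ab)$. There $u_4=10$, because agent 4 has 6 of $a$ and 8 of $b$ at $(ac,abc,abc,abc)$. Hence
\[
u(ac,abc,abc,ab)=(4,5,5,10).
\]
Agent 2 reaches $M$ by reordering, so $u_2(M)=5$.

The relabeling $b\leftrightarrow c$, $1\leftrightarrow4$, $2\leftrightarrow3$ fixes $M$ and turns $f$ into a mechanism $\tilde f$ satisfying the same axioms. The equality $u_2(M)=5$, applied to $\tilde f$, says that $u_3(M)=5$ for $f$. The claim follows.\medskip

Passing from $f$ to $\tilde f$ exchanges $u_1(M)$ and $u_4(M)$, and the theorem holds for $f$ if and only if it holds for $\tilde f$. We may therefore assume that $u_1(M)\leq7$.\footnote{This is a choice of labels. The mechanism is not assumed to be anonymous or neutral.}\medskip

\noindent\textit{Claim 2: $u_1(H)\geq4$.}\smallskip

We have $p_{1c}(M)=24-6-u_1(M)\geq11$. Let agent 1 append $b$, which gives $M'=(acb,acb,abc,ab)$. There agents 1 and 2 each have at least 11 of $c$, so
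\[
p_{3c}(M')\leq2.
\]
At $(acb,acb,acb,acb)$ we have $u_4=6$. Letting agent 4 reorder to $abc$ and delete $c$ gives $u_4\geq6$ at $(acb,acb,acb,ab)$. The $u_i$ add up to 24 there, so $u_1=u_2=u_3\leq6$. Agent 3 reaches $M'$ by reordering, so
\[
u_3(M')\leq6.
\]
Now let agent 3 delete $c$ at $M'$. At the resulting profile $(acb,acb,ab,ab)$ we have $u_3=u_4\leq6+2=8$, and hence $u_1=u_2\geq4$ by Lemma \ref{rules}(b). Agent 1 reaches $H$ by reordering to $bca$ and deleting $a$, which cannot lower $u_1$.\medskip

\noindent\textit{Claim 3: $u_2(H)\geq2$.}\smallskip

At $(bc,bc,ba,ba)$ agent 4 has 6 of $b$ by Lemma \ref{rules}(c), and at most 12 of $a$. So her total share at $T=(bc,bc,ba,ab)$ is at most 18. By XWNW, $a$ is always assigned at $T$, since otherwise agent 3 or agent 4 would be unassigned. Thus $p_{3a}(T)\geq6$. By (Z2) and Lemma \ref{rules}(b), agent 3 has 8 of $b$ at $(bc,bc,bc,ab)$, and hence at $T$. Therefore $u_3(T)\leq10$.

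When agent 3 reorders, we get $u_3=u_4\leq10$ at $(bc,bc,ab,ab)$, and hence $u_1=u_2\geq2$ by Lemma \ref{rules}(b). Agent 2 reaches $H$ by appending $a$ and reordering. By (Z3) this leaves $u_2$ unchanged, which proves the claim.\medskip

It remains to compare two shares at $H$. Agent 2 has 8 of $a$ at $(bc,ab,ab,ab)$ by Lemma \ref{rules}(b), and hence at $H$. So Claim 3 gives
\[
p_{2c}(H)\leq24-8-2=14.
\]
At $(ab,acb,ab,ab)$ agent 1 has 6 of $a$ and 8 of $b$, by Lemma \ref{rules} and (Z4). When she reorders to $ba$, her total of 14 consists entirely of $b$, by (Z5). Hence $p_{1b}(H)=14$. Only agents 1 and 2 accept $c$ at $H$, so
\[
w_c(H)=24-p_{1c}(H)-p_{2c}(H)\geq24-p_{1c}(H)-p_{1b}(H)=u_1(H)\geq4,
\]
where the last inequality is Claim 2. Thus agent 1 accepts $c$, and each of the two is unassigned with probability at least $\frac4{24}=\frac16$.\hfill$\square$

\section{Proof of Theorem \ref{second}}\label{appB}

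Let the one-object lists $a$ and $c$ stand for the preferences obtained from $abc$ and $cba$ by two deletions, and put $C=(abc,cba,a,c)$.

Lemma \ref{rules} gives $u(abc,abc,a,abc)=(2,2,18,2)$. When agent 4 reorders to $cab$, she gets none of $a$ or $b$ by Lemma \ref{zero}, since no one else prefers $c$ to either. Hence $u_4=2$ at $(abc,abc,a,c)$. There $u_3=16$, because agent 3 would have 8 of $a$ if she reported $abc$. So $u_1=u_2\geq3$, and reordering gives $u_2(C)\geq3$. Also $u_3(C)\geq12$, because agent 3 would have at most 12 of $a$ if she copied agent 1.

The relabeling $a\leftrightarrow c$, $1\leftrightarrow2$, $3\leftrightarrow4$ fixes $C$, so likewise $u_1(C)\geq3$ and $u_4(C)\geq12$. Objects $a$ and $c$ are each accepted by three agents, so Lemma \ref{rules}(b) yields $w_b(C)\geq30-24=6$. Agents 1 and 2 accept $b$, and $u_1(C)+u_2(C)\geq6$. As $\frac6{24}=\frac14$, the theorem follows.\hfill$\square$

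\section*{References}
\begin{description}
\item Basteck, Christian and Lars Ehlers (2026): Strategy-proof and minimally wasteful random assignment. arXiv:2608.27261.
\item Bogomolnaia, Anna and Herv\'e Moulin (2001): A new solution to the random assignment problem. Journal of Economic Theory 100:295--328.
\item Cs\'aji, Gergely and Bal\'azs Pej\'o (2026): Improving random serial dictatorship through correlated lotteries. arXiv:2612.20677.
\item Erdil, Aytek (2014): Strategy-proof stochastic assignment. Journal of Economic Theory 151:146--162.
\item Gibbard, Allan (1977): Manipulation of schemes that mix voting with chance. Econometrica 45:665--681.
\item Martini, Giorgio (2016): Strategy-proof and fair assignment is wasteful. Games and Economic Behavior 98:172--179.
\end{description}

\end{document}
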